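\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\G}{\Gamma}
\newcommand{\bG}{\overline{\Gamma}}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ldim}{\underline{\dim}_H}

\begin{document}

\title[Currents of maximal dimension]{Currents of maximal dimension for proper hyperbolic metrics on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every non-elementary group with a proper left-invariant hyperbolic metric has a conservative geodesic current whose endpoint has maximal Hausdorff dimension. This current is unique up to scale if and only if the growth rate at infinity is smaller than the growth rate. In that case it is the Bowen--Margulis current; otherwise there are continuum many ergodic ones.
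\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a group with a left-invariant Gromov hyperbolic metric $d$, and let $\partial^2\G$ be the space of ordered pairs of distinct points of its boundary $\partial\G$. Invariant measures on $\partial^2\G$ stand in for invariant measures of a geodesic flow, and their Hausdorff dimension stands in for entropy \cite{Kai}. Tanaka \cite[Theorems 1.1 and 7.2]{Tan} proved that the Bowen--Margulis current is, up to scale, the only invariant Radon measure of maximal lower Hausdorff dimension. He assumed that $\G$ is a non-elementary hyperbolic group, that $d$ is quasi-isometric to a word metric, and that $d$ is either strongly hyperbolic or a word metric. Cantrell and Tanaka extended this to potentials with H\"older continuous cocycles \cite[Theorem 5.6]{CT}. Here we determine exactly which proper hyperbolic metrics have such a uniqueness property. Neither regularity nor cocompactness is needed: what matters is a gap between two growth rates.

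Throughout, $d$ is left-invariant, hyperbolic and \emph{proper} (balls are finite), and $\G$ is \emph{non-elementary} (it contains two loxodromic elements with no common fixed point). Up to a bounded error, these are the orbit metrics of all non-elementary metrically proper actions on hyperbolic spaces, and $\partial\G$ is the limit set. We do not assume that $\G$ is finitely generated, that $d$ is roughly geodesic, or that $\partial\G$ is compact.

Write $o$ for the identity, $|g|:=d(o,g)$, $B(x,r)$ for closed balls and $(a|b)_x$ for the Gromov product. For $a,b\in\bG:=\G\cup\partial\G$, put
\[
I_R(a,b):=\{x\in\G : (a|b)_x\le R\},\qquad K_R:=\{(\xi,\eta)\in\partial^2\G:(\xi|\eta)_o\le R\}.
\]
A point $\eta\in\partial\G$ is \emph{conical} if $I_R(o,\eta)$ is infinite for some $R$. By a \emph{current} we mean a non-zero $\G$-invariant Borel measure $\La$ on $\partial^2\G$ which is finite on every $K_R$ and is carried by pairs of conical points. The first condition says that $\La$ is Radon when $\partial\G$ is compact. The second is conservativity, and it is automatic in the setting of \cite{Tan}. Let $\La^+$ be the image of $\La$ under $(\xi,\eta)\mapsto\eta$. We use the gauge $e^{-(\xi|\eta)_o}$ on $\partial\G$ and the maximum of the two gauges on $\partial^2\G$. For a measure $\nu$ on either space, put $\ldim\nu:=\inf\{\dim_H E:\nu(E)>0\}$.

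For $A\subset\G$, let $\gr(A)$ be the abscissa of convergence of $\sum_{g\in A}e^{-s|g|}$. It is the exponential growth rate of $A$ if $A$ is infinite, and $-\infty$ otherwise. The \emph{growth rate} and the \emph{growth rate at infinity} are
\[
v:=\gr(\G)\in(0,\infty],\qquad v_\infty:=\inf_R\,\sup_L\,\gr P(R,L),
\]
where
\[
P(R,L):=\{g\in\G: I_R(o,g)\subset B(o,L)\cup B(g,L)\}.
\]
The number $v_\infty$ is the intrinsic form of the entropy at infinity of \cite{ST,CDST}, where the inequality $v_\infty<v$ is called strong positive recurrence. The conical points form a set of Hausdorff dimension $v$ \cite{DSU}, and we say that $\La$ has \emph{maximal dimension} if $\ldim\La^+=v$. We call $d$ \emph{divergent} if $v<\infty$ and $\sum_g e^{-v|g|}=\infty$. In that case there is a Bowen--Margulis current $\La_d$ (Section \ref{Sec:PS}).

\begin{theorem}\label{Thm:main}
Let $\G$ be a non-elementary group with a proper left-invariant hyperbolic metric $d$.
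\begin{enumerate}
\item If $v_\infty<v$, then $d$ is divergent, and the currents of maximal dimension are exactly the positive multiples of $\La_d$.
\item If $v_\infty=v$, then there are continuum many pairwise singular ergodic currents of maximal dimension.
\end{enumerate}
\end{theorem}

The hypothesis on $\La$ involves only one endpoint. The two-sided form used in \cite{Tan} is a consequence.

\begin{corollary}\label{Cor:square}
Suppose that $\partial\G$ has upper box dimension $v<\infty$. Then $\dim_H\partial^2\G=2v$, and Theorem \ref{Thm:main} remains true when maximal dimension is taken to mean $\ldim\La=\dim_H\partial^2\G$. In particular, the conclusion of \cite[Theorem 1.1]{Tan} holds for every left-invariant hyperbolic metric quasi-isometric to a word metric on a non-elementary hyperbolic group.
\end{corollary}

Uniqueness in this form also holds for geometrically finite Kleinian groups with cusps, which satisfy the box dimension hypothesis \cite{SU} and have $v_\infty<v$ \cite{ST}. That hypothesis cannot simply be dropped: in Example \ref{Ex:infinite} we have $v_\infty<v<\infty$ and a current with $\ldim\La=\infty$. This is why Theorem \ref{Thm:main} is stated for one endpoint. We do not classify the currents of maximal two-sided dimension in general.

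\subsection{A connection to measures of maximal entropy}
Call a conical point $\eta$ \emph{null} if $\#(I_R(o,\eta)\cap B(o,t))=o(t)$ for every $R$, and \emph{positive} otherwise. Call a current null or positive if $\La^+$-almost every point is so. On a negatively curved manifold, an ergodic current is positive exactly when the corresponding flow-invariant measure is finite.

\begin{theorem}\label{Thm:types}
\begin{enumerate}
\item The set of null points has Hausdorff dimension at most $\max\{v_\infty,0\}$. If $v_\infty>0$, then there are continuum many pairwise singular ergodic null currents with $\ldim\La^+=v_\infty$.
\item Let $v<\infty$. A positive current of maximal dimension exists if and only if $d$ is divergent and $\La_d$ is positive. It is then a multiple of $\La_d$.
\end{enumerate}
\end{theorem}

Part (2) is a coarse counterpart of the theorem of Otal and Peign\'e \cite{OP}. For later results of that kind, all about invariant probability measures, see \cite{DT} for $\mathrm{CAT}(-1)$ spaces, \cite{Cav} for a class of hyperbolic spaces and \cite{LL} for rank one manifolds. In the compact case, uniqueness of equilibrium states beyond H\"older regularity is proved in \cite{CRH}.

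For pinched negatively curved manifolds, Riquelme and Velozo \cite{RV} showed that the null points have dimension $v_\infty$. They deduced that infinite conservative ergodic measures have entropy at most $v_\infty$, and asked whether this bound is sharp. Part (1) answers the dimension version of their question and shows that the bound is attained. Consequently, uniqueness for dimension and uniqueness for entropy have different ranges. Peign\'e \cite{Pei} constructed manifolds with $v_\infty=v$ and finite Bowen--Margulis measure. They have one probability measure of maximal entropy, but continuum many ergodic currents of maximal dimension.

Our proof also shows that uniqueness is quantitative whenever it holds. Below, $\|f\|_{\rm Lip}$ is the supremum norm plus the Lipschitz constant for a fixed visual metric.

\begin{theorem}\label{Thm:stable}
Let $\max\{v_\infty,0\}<s<v$. Every current $\La$ with $\ldim\La^+>s$ can be rescaled so that
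\[
|\La(f)-\La_d(f)|\le C\,\|f\|_{\rm Lip}\sqrt{v-\ldim\La^+}
\]
for every $R$ and every Lipschitz function $f$ on $(\partial\G)^2$ vanishing outside $K_R$. The constant $C$ depends on $s$ and $R$, but not on $\La$ or $f$.
\end{theorem}

The exponent $1/2$ cannot be increased (Example \ref{Ex:sharp}). For Markov shifts, estimates of this form are due to Kadyrov \cite{Kad} and to R\"uhr and Sarig \cite{RS}. They rest on a spectral gap, which we do not have here.

\subsection{Outline of the proof}
We use neither a topological flow nor a symbolic coding. Instead we order the group elements near a line and obtain a measure-preserving return map. Suppose that $\La_d(f)=0$. The product structure of $\La_d$, combined with an identity of Molchan \cite{Mol}, shows that the sums of $f$ along typical rays are of order $\sqrt t$. A stopping argument of John--Nirenberg type then shows that the rays along which these sums are of order $\e t$ lose dimension of order $\e^2$. Hence a positive current of maximal dimension annihilates every such $f$.

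For the converse we concatenate random elements of the sets $P(R,L)$ with $R\to\infty$. The mean length must be infinite, so that long excursions determine the dimension. On the other hand, each excursion must be negligible compared with the time already elapsed, since otherwise the lower dimension may drop during it. We achieve both by making excursions of the same length occur in long runs; compare the stationary sequences in \cite{Tny}.

\subsection{Organization of the paper}
Section \ref{Sec:pre} collects the coarse geometry, and Section \ref{Sec:return} constructs the return map. Section \ref{Sec:infinity} bounds the set of null points. Section \ref{Sec:dev} contains the deviation estimates, and Section \ref{Sec:null} constructs null currents. The theorems are deduced in Section \ref{Sec:proofs}.

\smallskip
\noindent\textbf{Notation}: Constants $C$, and those implicit in $O(1)$ and $\asymp$, may depend on $(\G,d)$ and on the radii $R,r$ in play. They do not depend on points or times unless a subscript says so.

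\section{Preliminary}\label{Sec:pre}

\subsection{Proper hyperbolic metrics}
We extend the Gromov product to $\bG$ as the infimum of the lower limits along representing sequences, and fix $\delta$ such that
\begin{equation}\label{Eq:hyp}
(a|b)_x\ge\min\{(a|b')_x,(b'|b)_x\}-\delta\qquad(a,b,b'\in\bG,\ x\in\G).
\end{equation}
See \cite[Chapter 3]{DSU} for this background. For $z=(\xi,\eta)\in\partial^2\G$, put
\[
\tau_z(x,y):=(y|\eta)_x-(y|\xi)_x,\qquad \tau_z(x):=\tau_z(o,x).
\]
In a tree, $\tau_z(x,y)$ is the signed distance between the projections of $x$ and $y$ to the line $z$.

\begin{lemma}\label{Lem:tree}
There is $c\ge1$, depending only on $\delta$, such that the following hold for $a,b,b'\in\bG$, $x,y,w\in\G$ and $z=(\xi,\eta)\in\partial^2\G$.
\begin{enumerate}
\item $(x|b)_o+(o|b)_x$ differs from $|x|$ by at most $c$.
\item If $x,y\in I_R(o,b)$ and $|x|\le|y|$, then $x\in I_{R+c}(o,y)$; that is, $d(x,y)\le|y|-|x|+2R+2c$.
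\item If $x\in I_R(o,b)$ and $(b|b')_o\ge|x|$, then $x\in I_{R+c}(o,b')$.
\item If $x,y\in I_R(a,b)$, and $w\in I_r(x,y)$ is farther than $R+r+c$ from $x$ and from $y$, then $w\in I_{r+c}(a,b)$.
\item $|\tau_z(x,w)-\tau_z(x,y)-\tau_z(y,w)|\le c$ and $|\tau_z(x,y)|\le d(x,y)$. If $x,y\in I_R(z)$, then $d(x,y)\le|\tau_z(x,y)|+2R+c$.
\item Let $z\in K_R$. If $x\in I_R(z)$ and $\tau_z(x)\ge0$, then $x\in I_{R+c}(o,\eta)$. If $x\in I_r(o,\eta)$, then $x\in I_{R+r+c}(z)$, and both $\tau_z(x)$ and $(o|\xi)_x$ equal $|x|+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1), the cocycle relation in (5), and the relation
\[
(\xi|\eta)_y=(\xi|\eta)_x+d(x,y)-(y|\xi)_x-(y|\eta)_x
\]
are identities for points of $\G$. So they hold on $\bG$ with an error bounded in terms of $\delta$. Items (2) and (3) follow from (1) and \eqref{Eq:hyp} at $o$. The rest of (5) and (6) follows from the displayed relation, from $0\le(y|b)_x\le d(x,y)$, and from $\min\{(y|\xi)_x,(y|\eta)_x\}\le(\xi|\eta)_x+\delta$.

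In (4), one of $(w|a)_x$ and $(w|b)_x$ is at most $R+\delta$. By (1), one of $(x|a)_w$ and $(x|b)_w$ then exceeds $r+2\delta$, if $c$ is large. The same holds for $y$, and with the other endpoint, since $(x|y)_w\le r$. Two applications of \eqref{Eq:hyp} give $(a|b)_w\le r+2\delta$.
\end{proof}

By (2), (5) and properness,
\begin{equation}\label{Eq:count}
\#\{x\in I_R(o,b):t\le|x|\le t+1\}\le C,\qquad \#\{x\in I_R(z):t\le\tau_z(x)\le t+1\}\le C.
\end{equation}

\begin{lemma}\label{Lem:between}
Put $L(R):=4R+4c$. Let $y,y'\in I_{R+c}(o,g)$ with $|y|\le|y'|$, and let $w\in I_R(y,y')$ be farther than $L(R)$ from $y$ and from $y'$. Then $w\in I_{R+c}(o,g)$ and $|y|<|w|<|y'|$.
\end{lemma}

\begin{proof}
The first claim is Lemma \ref{Lem:tree}(4). By Lemma \ref{Lem:tree}(2), $|y'|-|y|\ge d(y,w)+d(w,y')-L(R)$. Combine this with $|y'|-d(w,y')\le|w|\le|y|+d(y,w)$.
\end{proof}

\begin{lemma}\label{Lem:U}
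There are Borel sets $U^-,U^+\subset\bG$, a number $D$ and a finite set $\Theta\subset\G$ such that:
\begin{enumerate}
\item $(a|b)_o\le D$ for all $a\in U^-$ and $b\in U^+$;
\item $\Theta^{-1}U^-=\Theta^{-1}U^+=\bG$;
\item for all but finitely many $g\in\G$, the set $\Theta g\Theta^{-1}$ meets $\G_0:=\{x\in\G\cap U^+:x^{-1}\in U^-\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be loxodromic with fixed points $\gamma^\pm$, and let $\beta\in\G$ fix neither of them. Put $D:=(\gamma^-|\gamma^+)_o+2\delta$ and $U^\pm:=\{b:(b|\gamma^\pm)_o>D\}$. Then (1) follows from \eqref{Eq:hyp}.

Since $\beta^{-1}\gamma^\mp\ne\gamma^\mp$, we have $\min\{(b|\gamma^\mp)_o,(\beta b|\gamma^\mp)_o\}\le C$ for all $b\in\bG$. By north--south dynamics \cite[Section 6.1]{DSU}, for large $n$ the element $\gamma^{\pm n}$ maps $\{b:(b|\gamma^\mp)_o\le C\}$ into $\{b:(b|\gamma^\pm)_o>D+\delta\}$. This gives (2) with $\Theta:=\{\gamma^{\pm n},\gamma^{\pm n}\beta\}$.

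For (3), choose $p\in\Theta$ with $(pg|\gamma^+)_o>D+\delta$, and then $q\in\Theta$ with $q(pg)^{-1}\in U^-$. If $|g|$ is large, then $(pg|pgq^{-1})_o>D+\delta$, and hence $pgq^{-1}\in U^+$.
\end{proof}

\subsection{Shadows and Patterson--Sullivan measures}\label{Sec:PS}
The shadow $O(x,R):=\{\eta\in\partial\G:x\in I_R(o,\eta)\}$ has diameter at most $Ce^{-|x|}$. We use the following result of Das, Simmons and Urba\'nski \cite[Theorem 1.4.1 and Lemma 15.4.1]{DSU}, which extends work of Coornaert \cite{Coo} and needs no compactness. If $d$ is divergent, then there are a probability measure $\mu$ carried by the conical points and a number $R_1$ such that, uniformly in $x\in\G$,
\begin{equation}\label{Eq:PS}
\frac{dx_*\mu}{d\mu}(\eta)\asymp e^{v(2(x|\eta)_o-|x|)},\qquad \mu(O(x,R))\asymp e^{-v|x|}\quad\text{for each }R\ge R_1.
\end{equation}
Note that $\mu(U^\pm)>0$ by Lemma \ref{Lem:U}(2). The measure $\nu:=e^{2v(\xi|\eta)_o}\mu\otimes\mu$ on $\partial^2\G$ satisfies $dx_*\nu/d\nu\asymp1$. As in \cite{Fur} and \cite[Proposition 2.11]{Tan}, we define the \emph{Bowen--Margulis current} by
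\[
\La_d:=\Big(\sup_{x\in\G}\frac{dx_*\nu}{d\nu}\Big)\,\nu .
\]
It is a current, and it is comparable with $\mu\otimes\mu$ on each $K_R$.

For $A\subset\G$, let $\partial_cA$ be the set of $\eta\in\partial\G$ such that $A\cap I_R(o,\eta)$ is infinite for some $R$. Thus $\partial_c\G$ is the set of conical points. Covering by shadows and using the Borel--Cantelli lemma, we obtain
\begin{equation}\label{Eq:limsup}
\dim_H\partial_cA\le\gr(A),\qquad \mu(\partial_cA)=0\ \text{ if $d$ is divergent and $\gr(A)<v$},
\end{equation}
with the convention $\dim_H\emptyset=-\infty$.

We also use the standard relation between local and Hausdorff dimension \cite[Lemma 2.5]{Tan}. In particular, a finite measure whose lower local dimension is almost everywhere at least $s$ vanishes on sets of dimension less than $s$.

\section{A return map for currents}\label{Sec:return}

\subsection{Sums along rays}
For some $\alpha>0$ there is a symmetric function $\varrho(a,b)\asymp e^{-\alpha(a|b)_o}$ on $\bG\times\bG$ which satisfies the triangle inequality \cite[Section 3.6]{DSU}. On $\partial\G$ it is a visual metric. For $f:\bG\times\bG\to\mathbb R$, let $\|f\|$ be the least $M$ such that
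\[
|f|\le M,\quad |f(a,b)-f(a',b)|\le M\varrho(a,a'),\quad |f(a,b)-f(a,b')|\le M\varrho(b,b').
\]
Let $\T_R$ be the space of $f$ with $\|f\|<\infty$ which vanish where $(a|b)_o>R$. We call the elements of $\bigcup_R\T_R$ \emph{test functions}. Composing $\varrho$ with a Lipschitz cutoff gives a symmetric test function $0\le h_R\le1$ which equals $1$ where $(a|b)_o\le R$.

A Lipschitz function $f$ on $(\partial\G)^2$ which vanishes outside $K_R$ is the restriction of the test function
\[
h_R(a,b)\inf_{\xi,\eta}\big\{f(\xi,\eta)+\|f\|_{\rm Lip}(\varrho(a,\xi)+\varrho(b,\eta))\big\},
\]
whose norm is at most $C\|f\|_{\rm Lip}$. In particular, a current is determined by its values on test functions.

For a test function $f$, put $f_x(a,b):=f(x^{-1}a,x^{-1}b)$ and
\[
S_tf(b):=\sum_{|x|\le t}f_x(o,b),\qquad F(g):=\sum_{x\in\G}f_x(o,g),\qquad \overline f(\eta):=\limsup_{t\to\infty}\frac{S_tf(\eta)}t .
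\]

\begin{lemma}\label{Lem:sums}
The following hold uniformly for $f\in\T_R$ with $\|f\|\le1$.
\begin{enumerate}
\item $|S_tf(b)-S_{t'}f(b)|\le C(|t-t'|+1)$ and $|F(g)|\le C(|g|+1)$.
\item If $g\in I_r(o,b)$, then $F(g)=S_{|g|}f(b)+O(1)$.
\item If $g'\in\G$ and $g\in I_r(o,g')$, then $F(g')=F(g)+F(g^{-1}g')+O(1)$.
\item $S_tf(\gamma^{-1}\eta)=S_tf(\eta)+O_\gamma(1)$ for $\gamma\in\G$.
\item If $z=(\xi,\eta)\in K_R$, then $S_tf(\eta)=\sum_{0\le\tau_z(x)\le t}f_x(z)+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The term $f_x(a,b)$ vanishes unless $x\in I_R(a,b)$. It changes by at most $Ce^{-\alpha(b|b')_x}$ when $b$ is replaced by $b'$, and likewise in $a$. Item (1) follows from \eqref{Eq:count} and $I_R(o,g)\subset B(o,|g|+R)$.

In (2) we have $(g|b)_x\ge|g|-|x|-r-c$. By \eqref{Eq:count}, the differences $f_x(o,g)-f_x(o,b)$ with $|x|\le|g|$ are dominated by a geometric series, and $F(g)$ has boundedly many other terms.

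For (3), item (2) says that the terms of $F(g')$ with $|x|\le|g|$ add up to $F(g)+O(1)$. By symmetry, those with $d(x,g')\le d(g,g')$ add up to $F(g^{-1}g')+O(1)$. A point $x\in I_R(o,g')$ satisfies exactly one of the two conditions unless $|x|=|g|+O(1)$.

For (4), write $S_tf(\gamma^{-1}\eta)=\sum_{d(\gamma,x)\le t}f_x(\gamma,\eta)$. All relevant $x$ lie in $I_{R+|\gamma|}(o,\eta)$, and $(o|\gamma)_x\ge|x|-|\gamma|$. So the difference from $S_tf(\eta)$ is again a geometric series plus boundedly many terms. The same argument proves (5), using Lemma \ref{Lem:tree}(6).
\end{proof}

By (4), $\overline f$ is $\G$-invariant. A point $\eta$ is positive if and only if $\overline{h_R}(\eta)>0$ for all large $R$. Hence the sets of positive points and of null points are invariant Borel sets.

\subsection{Construction of the return map}
Fix a current $\La$ and a radius $R$. Let $V_R$ be the invariant set of $z$ for which $\tau_z$ is unbounded above and below on $I_R(z)$. For $z\in V_R$ and $x,y\in I_R(z)$, put
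\[
H(x):=\{w\in I_R(z):\tau_z(w,x)>0\},\qquad m_z(x,y):=\#(H(y)\setminus H(x))-\#(H(x)\setminus H(y)).
\]
Both differences of sets are finite by Lemma \ref{Lem:tree}(5) and \eqref{Eq:count}. So $m_z$ is an exact additive cocycle. If $\tau_z(y)>\tau_z(x)+2c$, then $H(x)\subset H(y)$ and $x\in H(y)\setminus H(x)$, so $m_z(x,y)>0$.

To break ties, let $\mathcal U\subset[0,1]^\G$ be the set of injective labelings, with the product Lebesgue measure and the translation action. Given $u\in\mathcal U$, declare $x\prec y$ if $m_z(x,y)>0$, or if $m_z(x,y)=0$ and $u_x<u_y$. This is an equivariant total order on $I_R(z)$, and $x\prec y$ implies $\tau_z(x)\le\tau_z(y)+2c$. It therefore has the order type of $\mathbb Z$.

For $\omega=(z,u)$ in $\Omega_R:=(K_R\cap V_R)\times\mathcal U$, enumerate $I_R(z)$ increasingly as $(x_n)_{n\in\mathbb Z}$ with $x_0=o$, and put $\sigma\omega:=x_1^{-1}\omega$. Then $\sigma^n\omega=x_n^{-1}\omega$. The map $\sigma$ is a Borel bijection of $\Omega_R$ given piecewise by group elements. So it preserves the product of $\La$ with Lebesgue measure, which is finite on $\Omega_R$.

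By Lemma \ref{Lem:tree}(6), the sets $V_{R'}$ increase to a conull set. Poincar\'e recurrence in $\Omega_{R'}$, for $R'\ge R$, then shows that $\La(K_R\setminus V_R)=0$. Hence the integral over $\Omega_R$ of $f\in\T_R$, viewed as a function of $\omega$, is $\La(f)$.

Let $n(t)$ be the largest $n$ with $\tau_z(x_n)\le t$. The set $\{x_0,\dots,x_{n(t)}\}$ differs from $\{x\in I_R(z):0\le\tau_z(x)\le t\}$ by boundedly many points. Thus $n(t)\to\infty$, $n(t)\le C(t+1)$, and by Lemma \ref{Lem:sums}(5),
\begin{equation}\label{Eq:Birkhoff}
S_tf(\eta)=\sum_{i=0}^{n(t)}f(\sigma^i\omega)+O(\|f\|)\qquad\text{for all }f\in\T_R.
\end{equation}
In the same way, Birkhoff sums for $\sigma^{-1}$ correspond to $S_t\check f(\xi)$, where $\check f(a,b):=f(b,a)$.

\begin{lemma}\label{Lem:ergodic}
Let $\La$ be a current.
\begin{enumerate}
\item If $f$ is a test function and $\overline f>0$ holds $\La^+$-almost everywhere, then $\La(f)>0$.
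\item If $\La$ is positive, then for $\La^+$-almost every $\eta$, some $I_R(o,\eta)$ contains a sequence with $|x_n|\to\infty$ and $|x_{n+1}|/|x_n|\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $R$ with $f\in\T_R$ and $\La(K_R)>0$. By \eqref{Eq:Birkhoff} and $n(t)\le C(t+1)$, the Birkhoff limit of $f$ is positive almost everywhere on $\Omega_R$. Its integral is $\La(f)$.

(2) For almost every $(z,u)$ there is an integer $R$ such that $(z,u)\in\Omega_R$ and, by \eqref{Eq:Birkhoff}, $\limsup n(t)/t>0$. Lemma \ref{Lem:tree}(5) gives $d(x_i,x_{i+1})\le\tau_z(x_{i+1})-\tau_z(x_i)+C$. So the Birkhoff averages of the non-negative function $|x_1|$ have a finite lower limit at $(z,u)$. These averages converge almost everywhere in $[0,\infty]$, and hence $d(x_n,x_{n+1})=o(n)$. Since $n\le C(|x_n|+1)$, the claim follows from Lemma \ref{Lem:tree}(6).
\end{proof}

\section{Growth at infinity}\label{Sec:infinity}

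The dimension bound in the next proposition extends that of \cite{RV}. Divergence is known for proper geodesic spaces \cite{ACT,Yang,CDST}; we give a short proof which covers our setting.

\begin{proposition}\label{Prop:infinity}
\begin{enumerate}
\item For every $s>\max\{v_\infty,0\}$ there are a radius $R$, a number $\theta>0$ and a set $A\subset\G$ with $\gr(A)\le s$, such that $\overline{h_R}\ge\theta$ on $\partial_c\G\setminus\partial_cA$.
\item If $v_\infty<v$, then $d$ is divergent.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $s'>\max\{v_\infty,0\}$. Choose $r$ such that $P:=P(r,L(r))$ has $\gr(P)<s'$, and put $R:=r+c$. For $g\ne o$, list the points of $I_R(o,g)\cap B(o,|g|)$ as $o=y_0,\dots,y_n=g$ with non-decreasing norms. By Lemmas \ref{Lem:between} and \ref{Lem:tree}(2),
\begin{equation}\label{Eq:pieces}
p_i:=y_{i-1}^{-1}y_i\in P,\qquad |p_i|\le|y_i|-|y_{i-1}|+C.
\end{equation}
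Let $A_\theta:=\{g:\#I_R(o,g)\le\theta|g|\}$. An element of $A_\theta\cap B(o,t)$ is a product of at most $\theta t$ elements of $P$, of total norm at most $t+C\theta t$. Hence
\[
\#(A_\theta\cap B(o,t))\le e^{s'(t+C\theta t)}\Big(1+\sum_{p\in P}e^{-s'|p|}\Big)^{\theta t}.
\]
Thus $\gr(A_\theta)\le s'+C'\theta$, with $C'$ independent of $\theta$.

(1) Take $s'<s$, and take $\theta$ so small that $A:=A_\theta$ has $\gr(A)\le s$. Let $\eta\in\partial_c\G\setminus\partial_cA$. Some $I_{r'}(o,\eta)$ contains infinitely many $g$ with $\#I_R(o,g)>\theta|g|$. By Lemma \ref{Lem:tree}(4), all but boundedly many points of $I_R(o,g)$ lie in $I_{R+c}(o,\eta)\cap B(o,|g|+R)$. So $\overline{h_{R+c}}(\eta)\ge\theta$.

(2) Take $s'<v$. By \eqref{Eq:count}, $A_\theta$ is cofinite for large $\theta$, and so $v<\infty$. Put $Q_N(s):=\sum_{|g|\le N}e^{-s|g|}$ for $s\in[s',v]$. We have
\[
|g|\le2R+\sum_{i:\,|y_i|>2R}|p_i|.
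\]
For each $i$ in this sum, write $g=y_{i-1}p_iq_i$. Then $|y_{i-1}|\le|g|$ and $|q_i|\le|g|-|y_i|+2R\le|g|$. By \eqref{Eq:pieces}, also $|y_{i-1}|+|p_i|+|q_i|\le|g|+C$. The triple $(y_{i-1},p_i,q_i)$ determines $(g,i)$. Therefore
\[
-Q_N'\le2RQ_N+CQ_N^2\sum_{p\in P}|p|e^{-s'|p|}\le C'Q_N^2,
\]
with $C'$ independent of $N$ and $s$. Integrating gives $1/Q_N(v)\le1/Q_N(s)+C'(v-s)$. Let $N\to\infty$ with $s<v$, and then let $s\to v$.
\end{proof}

\section{Deviations and dimension}\label{Sec:dev}

\subsection{A maximal inequality}

\begin{proposition}\label{Prop:max}
Let $d$ be divergent, and let $f\in\T_R$ satisfy $\|f\|\le1$ and $\La_d(f)=0$. Then
\[
\int\sup_{t'\le t}|S_{t'}f|\,d\mu\le C\sqrt t\qquad\text{for all }t\ge1,
\]
where $C$ does not depend on $f$.
\end{proposition}

\begin{proof}
We may assume that $R\ge D$. Put $h:=h_R$, so that $|f|\le h$, and choose $R'\ge R$ with $h\in\T_{R'}$. Consider the return map of $\La_d$ on $\Omega_{R'}$, and the special flow with roof $h$ over the map it induces on $\{h>0\}$. Let $\Pb$ be the normalized invariant measure of this flow. Under $\Pb$ the pair $(\xi,\eta)$ has law $h\La_d/\La_d(h)$, and
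\begin{equation}\label{Eq:law}
C^{-1}(\mu\otimes\mu)|_{U^-\times U^+}\le h\La_d/\La_d(h)\le C\,\mu\otimes\mu.
\end{equation}
For $s\in\mathbb R$, let $X(s)$ be the integral of $f/h$ along the flow from time $0$ to time $s$. The process $X$ is $1$-Lipschitz and has stationary increments, and $X(0)=0=\E X(s)$. For $t\ge1$, put
\[
\Phi_+(t):=\int_0^te^{X(s)}ds,\qquad\Phi_-(t):=\int_{-t}^0e^{X(s)}ds.
\]

\emph{Step 1.} We claim that
\begin{equation}\label{Eq:product}
\E[1/\Phi_-]\;\E[1/\Phi_+]\le C\,\E[1/(\Phi_-\Phi_+)].
\end{equation}
The set of $\eta$ with $S_th(\eta)\to\infty$ is invariant. It contains $\mu$-almost all of $U^+$, by \eqref{Eq:Birkhoff} and \eqref{Eq:law}, and so it is $\mu$-conull. On this set define $Y(s,\eta):=S_{t'}f(\eta)$, where $t'\ge0$ is least with $S_{t'}h(\eta)\ge s$. Note that $S_{t'}h(\eta)=s+O(1)$. From \eqref{Eq:Birkhoff}, Lemma \ref{Lem:sums}(4) and $|f|\le h$ we obtain, uniformly in $s\ge0$,
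\begin{equation}\label{Eq:XY}
X(s)=Y(s,\eta)+O(1),\qquad Y(s,\gamma\eta)=Y(s,\eta)+O_\gamma(1).
\end{equation}
Hence $1/\Phi_+\asymp\phi_+(\eta)$ for a function satisfying $\phi_+(\gamma\eta)\asymp\phi_+(\eta)$ for all $\gamma\in\Theta$. Likewise $1/\Phi_-\asymp\phi_-(\xi)$. By Lemma \ref{Lem:U}(2) and \eqref{Eq:PS}, every $\phi\ge0$ with this almost invariance satisfies
\begin{equation}\label{Eq:transfer}
\int\phi\,d\mu\le C\int_{U^\pm}\phi\,d\mu.
\end{equation}
Now \eqref{Eq:product} follows from \eqref{Eq:law}.

\emph{Step 2.} By stationarity, for each $s\in[0,t]$,
\[
\E\frac1{\Phi_-+\Phi_+}=\E\frac{e^{X(s)}}{\int_{s-t}^{s+t}e^{X}}\le\E\frac{e^{X(s)}}{\Phi_+}.
\]
Averaging over $s$ bounds the left side by $1/t$. Since $\Phi_\pm\ge e^{-1}$, we have $\Phi_-+\Phi_+\le2e\,\Phi_-\Phi_+$. So the right side of \eqref{Eq:product} is at most $C/t$.

\emph{Step 3.} We use the differentiation argument of \cite{Mol}. By stationarity, $\Phi_\mp(t)$ has the law of $e^{-X(\pm t)}\Phi_\pm(t)$. Since $\E X(t)=0$, the expectations $\E\log\Phi_+(t)$ and $\E\log\Phi_-(t)$ are equal; call their value $M(t)$. Differentiating each expression gives
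\[
M'(t)=\E\frac{e^{X(t)}}{\Phi_+}=\E\frac1{\Phi_-},\qquad M'(t)=\E\frac{e^{X(-t)}}{\Phi_-}=\E\frac1{\Phi_+}.
\]
By Steps 1 and 2, $M'(t)^2\le C/t$. As $M(1)\le1$ and $X$ is $1$-Lipschitz,
\[
\E\max_{[0,t]}X\le M(t)+1\le C\sqrt t.
\]
The same holds for $-X$. Apply \eqref{Eq:transfer} to $\phi:=1+\sup_{s\le t}|Y(s,\cdot)|$, and use \eqref{Eq:law} and \eqref{Eq:XY}. This gives $\int\sup_{s\le t}|Y(s,\cdot)|\,d\mu\le C\sqrt t$. Finally, $S_{t'}f(\eta)=Y(s,\eta)$ for $s=S_{t'}h(\eta)\le C(t'+1)$.
\end{proof}

\subsection{Growth of the deviating elements}

\begin{proposition}\label{Prop:dev}
Let $v<\infty$, and let $f\in\T_R$ with $\|f\|\le1$. If $d$ is divergent, assume that $\La_d(f)=0$. Then for every $\e>0$,
\[
\dim_H\Big\{\eta\in\partial\G:\limsup_{t\to\infty}\frac{|S_tf(\eta)|}t>\e\Big\}\le\gr\{g:|F(g)|\ge\e|g|\}\le v-\frac{\e^2}C,
\]
where $C$ does not depend on $f$ or $\e$.
\end{proposition}

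\begin{proof}
The sum $S_tf(\eta)$ changes only at the times $t=|g|$ with $g\in I_R(o,\eta)$. So the first inequality follows from Lemma \ref{Lem:sums}(2) and \eqref{Eq:limsup}.

For the second, we may assume in the divergent case that $R\ge R_1+c$. Put $L:=L(R)$. Let $N$ be large, $t\ge N$ and $\ell:=N\sqrt t$. Constants below are independent of $N$ and $t$. Define
\[
G:=\{g:|g|\ge t\text{ or }|F(g)|\ge\ell\},\qquad G^*:=\{p\in G:I_R(o,p)\cap G\subset B(p,L)\}.
\]
By Lemma \ref{Lem:sums}(1), all elements of $G$ have norm at least $N/C>L$.

\emph{Step 1: $|F|\le\ell+C$ on $G^*$.} Given $p\in G^*$, let $w$ be a point of largest norm in $I_R(o,p)\setminus B(p,L)$, a set which contains $o$. Then $w\notin G$. Also $F(p)=S_{|w|}f(p)+O(1)=F(w)+O(1)$, by Lemma \ref{Lem:sums}(2).

\emph{Step 2: $\sum_{p\in G^*}e^{-(v+N/t)|p|}\to0$ as $N\to\infty$, uniformly in $t\ge N$ and in $f$.} If $d$ is not divergent, the sum is bounded by a tail of the convergent series $\sum e^{-v|g|}$.

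Suppose that $d$ is divergent. If $p,p'\in G^*$, $|p|\le|p'|$, and $O(p,R_1)$ meets $O(p',R_1)$, then $p\in I_R(o,p')$ by Lemma \ref{Lem:tree}(2). Hence $d(p,p')\le L$. So these shadows have multiplicity at most $\#B(o,L)$. By \eqref{Eq:PS}, the terms with $|p|\ge t$ contribute at most $Ce^{-N}$. For the other terms $|F(p)|\ge\ell$, so their shadows lie in $\{\sup_{t'\le t}|S_{t'}f|\ge\ell-C\}$. By Proposition \ref{Prop:max} they contribute at most $C/N$.

\emph{Step 3: decomposition.} Given $g\in\G$, put $y_0:=o$. Choose $y_j$ of least norm among the points $y\in I_{R+c}(o,g)$ with $|y_{j-1}|\le|y|\le|g|$ and $y_{j-1}^{-1}y\in G$. Stop when there is no such point. The norms increase strictly by Lemma \ref{Lem:tree}(2), so we stop at some $y_k$. Then $q:=y_k^{-1}g\notin G$, and in particular $|q|<t$. By Lemma \ref{Lem:between} and minimality, $p_j:=y_{j-1}^{-1}y_j\in G^*$.

Put $W(g):=\exp(-(v+N/t)|g|+|F(g)|/\ell)$. We have $y_{j-1}\in I_{R+2c}(o,y_j)$ and $y_k\in I_{R+c}(o,g)$. So Lemma \ref{Lem:sums}(3) gives
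\[
W(g)\le C^{k+1}W(p_1)\cdots W(p_k)W(q).
\]
By Steps 1 and 2, we can fix $N$ so that $C\sum_{G^*}W\le1/2$ for all $t\ge N$. Then $\sum_\G W<\infty$, and hence
\[
\gr\{g:|F(g)|\ge\e|g|\}\le v+\frac Nt-\frac{\e}{N\sqrt t}.
\]
If $\e\le N$, take $\sqrt t=2N^2/\e$ to obtain the bound $v-\e^2/(4N^3)$. If $\e>N$, then the set is finite by Lemma \ref{Lem:sums}(1), since $N$ is large.
\end{proof}

\section{Construction of null currents}\label{Sec:null}

\begin{proposition}\label{Prop:null}
If $v_\infty>0$, then there are continuum many pairwise singular ergodic null currents $\La$ with $\ldim\La^+\ge v_\infty$ and $\ldim\La\ge2v_\infty$.
\end{proposition}

The proof occupies this section. Fix $0<s_1<s_2<\cdots$ tending to $v_\infty$, which may be infinite.

\subsection{Long excursions}
For each integer $k\ge1$ there is $L_k$ such that $\gr(\G_0\cap P(k,L_k))>s_k$. Indeed, choose $L$ with $\gr P(k+c,L)>s_k$. By Lemma \ref{Lem:U}(3), we may replace all but finitely many $g\in P(k+c,L)$ by some $g'=pgq^{-1}\in\G_0$ with $p,q\in\Theta$. This preserves the growth rate. Put $m:=\max_{p\in\Theta}|p|$; then $o,g'\in I_m(p,pg)$. By Lemma \ref{Lem:tree}(4), a point of $I_k(o,g')$ farther than $m+k+c$ from both ends lies in $I_{k+c}(p,pg)$. It is therefore within $L+m$ of an end. We take $L_k$ increasing, with $L_k\ge k$.

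Put $D_1:=D+2\delta$ and $D_2:=4D_1+4c+1$, and let $T_0$ be large in terms of $D_1$ and $c$. Choose inductively integers
\begin{equation}\label{Eq:Tk}
T_k\ge\max\{10L_k,\ 2^k\,T_{k-1}\,\#B(o,2L_k)\}
\end{equation}
and sets $A_k\subset\G_0\cap P(k,L_k)$ with the following properties:
\begin{itemize}
\item $T_k\le|g|<T_k+1$ for all $g\in A_k$, and $\#A_k\ge e^{s_kT_k}$;
\item distinct points of $A_k$, and of $A_k^{-1}$, are more than $D_2$ apart.
\end{itemize}
This is possible because the growth rate exceeds $s_k$, while separation costs only a constant factor.

Let $\omega=(g_n)_{n\in\mathbb Z}$ be a sequence with $g_n\in A_{k_n}$; we call $k_n$ the \emph{type} of $g_n$. Define $y_n$ by $y_0=o$ and $y_n=y_{n-1}g_n$. Then $(y_{n-1}|y_{n+1})_{y_n}\le D$ by Lemma \ref{Lem:U}(1). The steps are long, so the usual induction with \eqref{Eq:hyp} gives first $(y_i|y_{j+1})_{y_j}\le D+\delta$ for $i\le j$, and then
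\[
y_j\in I_{D_1}(y_i,y_l)\qquad\text{for } i\le j\le l.
\]
In particular $|y_{n+1}|\ge|y_n|+|g_{n+1}|-2D_1$ for $n\ge0$. The sequence converges in its two directions to a pair $z=z(\omega)=(\xi,\eta)\in K_{D_1}$, and the last display persists for $i=-\infty$ and $l=+\infty$.

By Lemma \ref{Lem:tree}(6), $\tau_z(y_n)=\pm|y_n|+O(1)$, with the sign of $n$. So for each $w\in\G$ there is $j$ with $\tau_z(y_j)\le\tau_z(w)\le\tau_z(y_{j+1})$. For any such $j$ and any $R\ge D_1$, Lemma \ref{Lem:tree}(5) gives
\begin{equation}\label{Eq:block}
w\in I_R(z)\ \Longrightarrow\ w\in I_{2R+3c}(y_j,y_{j+1}).
\end{equation}

\subsection{A stationary concatenation}\label{Sec:stationary}
Fix an infinite set $J$ of positive integers. The sequence of types will consist of independent \emph{runs}. A run has type $k\in J$ with probability proportional to $1/(k^2T_k)$, and then consists of $k^2$ copies of $k$. The mean length of a run is finite. Hence the type and the position within the run form an irreducible positive recurrent Markov chain, and we take its stationary version. Given the types, let the $g_n$ be independent and uniform in $A_{k_n}$.

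The resulting law $\Pb$ of $\omega$ is invariant and ergodic under the shift $\sigma$. Moreover $\Pb(k_1=k)=c_J/T_k$ for $k\in J$, with a constant $c_J>0$. We have
\begin{equation}\label{Eq:three}
\E\,\#I_r(o,g_1)<\infty\ \text{ for all }r,\qquad \E|g_1|=\infty,\qquad |g_n|=o(|n|)\ \text{ almost surely}.
\end{equation}
The first holds by \eqref{Eq:Tk}, because $\#I_r(o,g)\le2\#B(o,L_k)$ for $g\in A_k$ and $k\ge r$. The second holds because $J$ is infinite. For the third, note that the value of $T_k$ for a random run has finite mean. So for the $i$th run on either side of the origin it is $o(i)$. The index $n$ lies in a run with $i\le|n|$.

Give the set of pairs $(\omega,x)$, $x\in\G$, the product $\widetilde\Pb$ of $\Pb$ and the counting measure. The map $\widetilde\sigma(\omega,x):=(\sigma\omega,xg_1)$ preserves $\widetilde\Pb$ and commutes with the left action of $\G$. It also preserves $\pi(\omega,x):=x\,z(\omega)$. The pairs for which $0$ is the least minimizer of $n\mapsto|xy_n|$ form a fundamental domain $\Delta$ for $\widetilde\sigma$. Put
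\[
\La_J:=\pi_*(\widetilde\Pb|_\Delta).
\]
This measure does not depend on the choice of fundamental domain, so it is $\G$-invariant. If every $\widetilde\sigma$-orbit in $\pi^{-1}E$ meets a measurable set $E'$, then
\begin{equation}\label{Eq:mass}
\La_J(E)\le\widetilde\Pb(E').
\end{equation}
All pairs $(\omega,o)$ lie in $\Delta$, and therefore
\begin{equation}\label{Eq:class}
z_*\Pb\le\La_J\le\sum_{x\in\G}x_*z_*\Pb.
\end{equation}

Let $R\ge D_1$. By \eqref{Eq:block}, every orbit in $\pi^{-1}K_R$ meets $\{(\omega,x):x^{-1}\in I_{2R+3c}(o,g_1)\}$. So $\La_J(K_R)<\infty$, by \eqref{Eq:three} and \eqref{Eq:mass}. Both endpoints of $z(\omega)$ are conical, and thus $\La_J$ is a current. It is ergodic by \eqref{Eq:class}, since the preimage under $z$ of a $\G$-invariant set is shift-invariant.

By Birkhoff's theorem and \eqref{Eq:three}, almost surely $|y_n|/n\to\infty$, while $\sum_{0\le j\le n}\#I_r(y_j,y_{j+1})=O(n)$ for each $r$. Together with \eqref{Eq:block} and Lemma \ref{Lem:tree}(6), this shows that $\eta$ is null. So $\La_J$ is null.

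\subsection{Dimension}
Condition on a typical sequence of types, and put $\Sigma_n:=\sum_{i=1}^nT_{k_i}$. By \eqref{Eq:three}, $\Sigma_n/n\to\infty$ and $\Sigma_{n+1}/\Sigma_n\to1$.

Let $\omega,\omega'$ both have these types, and suppose that $(\eta|\eta')_o\ge|y_n|$. We claim that $g_i=g_i'$ for $1\le i\le n$. Otherwise let $i$ be the first exception. Then $y_i,y_i'\in I_{D_1+c}(o,\eta')$ by Lemma \ref{Lem:tree}(3), and their norms differ by at most $2D_1+1$. Lemma \ref{Lem:tree}(2) gives $d(g_i,g_i')=d(y_i,y_i')\le D_2$, contrary to separation.

So for $|y_n|\le t<|y_{n+1}|$, the conditional law of the forward endpoint gives the ball of radius $e^{-t}$ about $\eta$ mass at most $\exp(-\sum_{i=1}^ns_{k_i}T_{k_i})$. For each fixed $k$,
\[
\sum_{i=1}^ns_{k_i}T_{k_i}\ge s_k(\Sigma_n-nT_k)=(s_k-o(1))\Sigma_n,\qquad t\le\Sigma_{n+1}+n+1=(1+o(1))\Sigma_n.
\]
Hence this conditional law has lower local dimension at least $v_\infty$. The same holds for $\xi$, which is conditionally independent of $\eta$. Integrate over the types and use \eqref{Eq:class}, noting that $\G$ acts by bi-Lipschitz maps. We obtain $\ldim\La_J^+\ge v_\infty$ and $\ldim\La_J\ge2v_\infty$.

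\subsection{Singularity}
Let $G_k$ be the set of $z\in K_{D_1}$ such that $\tau_z$ takes no value in $(L_k,T_k/2]$ on $I_{D_1}(z)$. In what follows $k$ is large.

Suppose that $k\in J$ and $k_1=k$. By \eqref{Eq:block}, a point $w\in I_{D_1}(z)$ with $0\le\tau_z(w)\le T_k/2$ is within $L_k$ of $o$ or of $y_1$. The second case is impossible, since $\tau_z(y_1)=T_k+O(1)$ and $T_k\ge10L_k$. So $z(\omega)\in G_k$, and by \eqref{Eq:class},
\[
\La_J(G_k)\ge c_J/T_k.
\]

Suppose instead that $k\notin J$ and $w^{-1}z(\omega)\in G_k$. Let $j$ be the largest index with $\tau_z(w,y_j)\le L_k$. Then $\tau_z(w,y_{j+1})>T_k/2$, and so $|g_{j+1}|\ge T_k/2-L_k-c>T_{k-1}+1$. Thus $g_{j+1}$ has some type $l>k$. If $\tau_z(w)\ge\tau_z(y_j)$, then \eqref{Eq:block} puts $w$ within $L_l$ of $y_j$ or $y_{j+1}$. Otherwise $-c\le\tau_z(w,y_j)\le L_k$, and $d(w,y_j)\le2L_l$ by Lemma \ref{Lem:tree}(5). By \eqref{Eq:mass} and \eqref{Eq:Tk},
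\[
\La_J(G_k)\le\sum_{l>k}\frac{2c_J\,\#B(o,2L_l)}{T_l}\le\frac{2^{1-k}c_J}{T_k}.
\]

If $J\setminus J'$ is infinite, these two bounds show that $\La_J$ and $\La_{J'}$ are not proportional. Both are invariant, $\sigma$-finite and ergodic, so they are mutually singular. There are continuum many infinite sets of integers with pairwise finite intersections. This proves Proposition \ref{Prop:null}. \qed

\section{Currents of maximal dimension}\label{Sec:proofs}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{Thm:types}]
In Proposition \ref{Prop:infinity}(1), every null point lies in $\partial_cA$. So part (1) follows from \eqref{Eq:limsup} and Proposition \ref{Prop:null}.

For (2), let $\La$ be a positive current of maximal dimension. If $d$ were not divergent, Proposition \ref{Prop:dev} would give $\overline{h_R}=0$ almost everywhere for every $R$, contrary to positivity. So $d$ is divergent.

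Let $f$ be a test function with $\La_d(f)=0$. By Proposition \ref{Prop:dev}, $S_tf=o(t)$ holds $\La^+$-almost everywhere. Let $\La_R$ be the restriction of $\La$ to the invariant set $\{\overline{h_R}(\eta)>0\}$; for large $R$ it is a current. Lemma \ref{Lem:ergodic}(1), applied to $\e h_R\pm f$, gives $|\La_R(f)|\le\e\La_R(h_R)$ for every $\e>0$. Hence $\La_R(f)=0$, and letting $R\to\infty$ gives $\La(f)=0$. Thus, on test functions, the kernel of $\La_d$ is contained in that of $\La$. It follows that $\La$ is a multiple of $\La_d$, and in particular that $\La_d$ is positive.

Conversely, suppose that $d$ is divergent and $\La_d$ is positive. The measures $\La_d^+$ and $\mu$ have the same null sets. For $\mu$-almost every $\eta$, take $R\ge R_1$ and $x_n$ as in Lemma \ref{Lem:ergodic}(2). By Lemma \ref{Lem:tree}(3), the shadow $O(x_n,R+c)$ contains the ball of radius $e^{-|x_n|}$ about $\eta$. It is also contained in the ball of radius $Ce^{-|x_n|}$. By \eqref{Eq:PS} and $|x_{n+1}|/|x_n|\to1$, the local dimension of $\mu$ at $\eta$ exists and equals $v$. Therefore
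\begin{equation}\label{Eq:dimBM}
\ldim\La_d^+=v,\qquad\ldim\La_d=2v.
\end{equation}
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Let $v_\infty<v$. By Proposition \ref{Prop:infinity}, $d$ is divergent, and the null points lie in a set $\partial_cA$ with $\gr(A)<v$. By \eqref{Eq:limsup}, the current $\La_d$ is positive, and so is every current of maximal dimension. Thus (1) follows from Theorem \ref{Thm:types}(2). Part (2) follows from Theorem \ref{Thm:types}(1), since $v>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:square}]
The box dimension hypothesis gives $\dim_H(\partial\G\times E)\le v+\dim_HE$ for every $E\subset\partial\G$. So $\dim_H\partial^2\G\le2v$, and $\ldim\La=2v$ implies $\ldim\La^+=v$. The value $2v$ is attained by $\La_d$ if $v_\infty<v$, by \eqref{Eq:dimBM}. If $v_\infty=v$, it is attained by the currents of Proposition \ref{Prop:null}. This proves the first two assertions.

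A hyperbolic metric quasi-isometric to a word metric is roughly geodesic \cite[Proposition 5.6]{BS}. Then $P(R,L)$ is finite for large $R$ and all $L$, so $v_\infty=-\infty$. The boundary is compact and consists of conical points. It is covered by the shadows $O(x,R)$ with $|x|=t+O(1)$, so its upper box dimension is $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:stable}]
Proposition \ref{Prop:infinity}(1) provides a test function $h\ge0$ and a number $\theta>0$, depending only on $s$, such that $\overline h\ge\theta$ almost everywhere for both $\La^+$ and $\La_d^+$. By Lemma \ref{Lem:ergodic}(1), we may rescale $\La$ so that $\La(h)=\La_d(h)>0$.

Extend $f$ to a test function, and put $f':=f-(\La_d(f)/\La_d(h))h$. Then $\La_d(f')=0$, $\La(f')=\La(f)-\La_d(f)$ and $\|f'\|\le C\|f\|_{\rm Lip}$. By homogeneity, it suffices to prove $|\La(f')|\le C\sqrt{v-\ldim\La^+}$ when $\|f'\|\le1$.

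Let $\e^2>C(v-\ldim\La^+)$, with $C$ from Proposition \ref{Prop:dev}. Then $\limsup|S_tf'|/t\le\e$ holds $\La^+$-almost everywhere. Lemma \ref{Lem:ergodic}(1), applied to $(2\e/\theta)h\pm f'$, gives $|\La(f')|\le2\e\La_d(h)/\theta$. Take the infimum over $\e$.
\end{proof}

\subsection{Two examples}

\begin{example}\label{Ex:sharp}
Let $\G$ be free on $a,b$, with the word metric. Consider the stationary Markov chain on reduced words which repeats the last letter with probability $1/3+2\e$, and takes each of the two other admissible letters with probability $1/3-\e$. It defines a current $\La_\e$, and $\La_0$ is a multiple of $\La_d$. The dimension of $\La_\e^+$ is the entropy of the chain, namely $\log3-O(\e^2)$. Among the lines which leave $o$ along $a$, those which continue along $a$ have proportion $1/3+2\e$. So the exponent $1/2$ in Theorem \ref{Thm:stable} is optimal.
\end{example}

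\begin{example}\label{Ex:infinite}
Let $\G$ be free on a basis with $2^n$ elements of weight $n$ for each $n\ge1$, and let $d$ be the weighted word metric. It is proper and $0$-hyperbolic. Counting positive words gives $v\ge\log4$. An element of $P(0,L)$ is a word of at most one letter, multiplied on both sides by elements of $B(o,L)$. Hence $v_\infty\le\log2$, and $\ldim\La_d=2v<\infty$ by \eqref{Eq:dimBM}.

Let $(g_n)_{n\in\mathbb Z}$ be independent basis elements with $\Pb(|g_n|>m)=1/\log(m+e)$ for integers $m\ge0$, each uniform given its weight. The construction of Section \ref{Sec:stationary} gives a current $\La$, since now $I_R(z)\subset\bigcup_jB(y_j,R)$. Let $t_\pm$ be the first of the numbers $|y_{\pm n}|$, $n\ge0$, which is at least $t$. Given the weights, the ball of radius $e^{-t}$ about $z$ has conditional mass at most $2^{-t_--t_+}$.

Fix $M>1$. The first step longer than $M^j/j^2$ has length at most $M^{j+2}$ with probability $O(j^{-1}\log j)$. The steps before it have expected total length $O(M^j/j)$. So the sequence $(|y_n|)_{n\ge0}$ meets $[M^j,M^{j+2}]$ with probability $O(j^{-1}\log j)$. The two directions are independent. By the Borel--Cantelli lemma, for all large $j$ one of them misses this interval. Thus $\max\{t_-,t_+\}\ge Mt$ for all large $t$. Since $M$ is arbitrary, $\ldim\La=\infty$.
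\end{example}

\end{document}
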